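\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{An elementary proof of the generalized Hoffman bound on the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This article simplifies the proof of a spectral bound on the chromatic number $\chi$.
{\sc Wocjan} and {\sc Elphick} showed that the eigenvalues $\mu_1\ge\dots\ge\mu_n$ of a
non-zero, arbitrarily weighted adjacency matrix satisfy
$\chi\ge 1+\sum_{i=1}^m\mu_i/(-\sum_{i=1}^m\mu_{n-i+1})$ for $m=1,\ldots,n-1$.

First, we prove this by cutting each eigenvector along the color classes and expanding the
pieces in the eigenbasis. The proof needs no roots of unity, no conjugation by unitary matrices
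and no theorem comparing the spectra of different matrices.

Second, we show that the same computation gives, with one more chain of inequalities, the bound
$\chi\ge1+S^+/S^-$, which they conjectured and {\sc Ando} and {\sc Lin} proved.

Both proofs apply to the normalized orthogonal rank, and they do not need the normalization.
\end{abstract}


\section{Introduction}

A lower bound on the chromatic number has to rule out all colorings with few colors at once.
Eigenvalues suit this task, because the quadratic form of the adjacency matrix vanishes on every
vector supported in one color class. We show that two bounds involving the whole spectrum follow
from this fact by a direct computation.

Let $G$ be a simple graph on the vertices $1,\ldots,n$, with adjacency matrix $A$ and chromatic
number $\chi$. Fix any complex self-adjoint matrix $W$ for which the entrywise product
\[
B=W*A
\]
is non-zero, and let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $B$. The unweighted case
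$B=A$ arises when all entries of $W$ equal $1$. In that case {\sc Hoffman} \cite{Hoffman70}
proved that
\[
\chi\ge1+\frac{\mu_1}{-\mu_n},
\]
and {\sc Lov\'asz} \cite{Lovasz79} extended the inequality to real weights. The main theorem of
{\sc Wocjan} and {\sc Elphick} \cite[Theorems 1.1 and 1.4]{WE13}, which goes back to the thesis
\cite{Wocjan03}, replaces the two extreme eigenvalues by partial sums.

\begin{theorem}\label{thm:genHoffman}
For every such $W$ and every $m=1,\ldots,n-1$,
\[
\chi\ge1+\frac{\sum_{i=1}^m\mu_i}{-\sum_{i=1}^m\mu_{n-i+1}}.
\]
\end{theorem}

Their second result is $\chi\ge S^+/S^-$, where
\[
S^+=\sum_{\mu_i>0}\mu_i^2\quad\mbox{and}\quad S^-=\sum_{\mu_i<0}\mu_i^2.
\]
They conjectured, for $B=A$, that $1$ can be added to this bound, and {\sc Ando} and {\sc Lin}
\cite{AL15} confirmed it.

\begin{theorem}\label{thm:squares}
For every such $W$,
\[
\chi\ge1+\frac{S^+}{S^-}.
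\]
\end{theorem}

The denominators in both theorems are positive, since the $\mu_i$ have sum zero and are not all
equal.

The two bounds proved in \cite{WE13} are also shown there to hold for the normalized orthogonal
rank $\xi'$. We recover this in a stronger form, for the orthogonal rank $\xi\le\xi'$. Both ranks
are defined in Section~\ref{sec:orth}.

\begin{theorem}\label{thm:orth}
Theorems~\ref{thm:genHoffman} and~\ref{thm:squares} hold with $\xi$, and hence with $\xi'$, in
place of $\chi$.
\end{theorem}

Our contribution is the proof, whose only tools are the spectral theorem for $B$ and the
Cauchy--Schwarz inequality. The argument in \cite{WE13}, used again in \cite{EW15}, writes $B$ as
a sum of $\chi-1$ unitary conjugates of $-B$ by means of Fourier matrices. It then quotes the
majorization theorem of {\sc Fan} \cite{Fan49} for the spectrum of a sum. We need neither step.

We borrow two ideas. Cutting the top eigenvector along the color classes is familiar from proofs
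of the {\sc Hoffman} bound; see {\sc Haemers} \cite{Haemers95}. Forming a doubly stochastic matrix
from squared inner products is a classical device of {\sc Schur}. Its closest uses that we know
are in \cite[Section 3]{WE13} and in a lemma of {\sc Wocjan}, {\sc Elphick} and {\sc Anekstein}
\cite[Lemma 1]{WEA18}.

Section~\ref{sec:genHoffman} contains the proof of Theorem~\ref{thm:genHoffman} and its extension
to orthogonal representations. Section~\ref{sec:squares} deduces Theorem~\ref{thm:squares} from
the same lemma. Section~\ref{sec:comparison} compares these proofs with the earlier ones.


\section{Generalized {\sc Hoffman} bound}\label{sec:genHoffman}

\subsection{Zero as an average of the eigenvalues}

A coloring with $c$ colors lets us write $0$ as an average of the eigenvalues in which a
prescribed eigenvalue has weight at least $1/c$. Moreover, the $n$ averages form a symmetric
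array.

\begin{lemma}\label{lem:average}
If $G$ can be colored with $c$ colors, then there is a symmetric $n\times n$ matrix $Q=(q_{ij})$
with non-negative entries such that, for every $i$,
\begin{equation}\label{eq:Q}
\sum_{j=1}^n q_{ij}=1,\qquad \sum_{j=1}^n q_{ij}\mu_j=0,\qquad q_{ii}\ge\frac1c.
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $v_1,\ldots,v_n$ of $\C^n$ with $Bv_i=\mu_iv_i$. Let $P_b$ be the
diagonal $0/1$ matrix that selects the vertices of color $b$. Then $\sum_bP_b=I$, and $P_bBP_b=0$
because a color class contains no edge. With $\dagger$ denoting the conjugate transpose, put
\[
q_{ij}=\sum_{b=1}^c|v_j^\dagger P_bv_i|^2,
\]
so that $q_{ij}=q_{ji}\ge0$. Expanding each $P_bv_i$ in the eigenbasis gives
\[
\sum_jq_{ij}=\sum_b\|P_bv_i\|^2=1
\quad\mbox{and}\quad
\sum_jq_{ij}\mu_j=\sum_b(P_bv_i)^\dagger B(P_bv_i)=0.
\]
Finally, $q_{ii}$ is the sum of the squares of the $c$ numbers $\|P_bv_i\|^2$. These add up to
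$1$, so $q_{ii}\ge1/c$ by Cauchy--Schwarz.
\end{proof}

The first row of $Q$ gives $0\ge\frac1c\mu_1+(1-\frac1c)\mu_n$, which is the {\sc Hoffman} bound.
For the general bound we add up $m$ rows.

\subsection{Proof of the generalized {\sc Hoffman} bound}\label{sec:proof}

\begin{proof}(Theorem~\ref{thm:genHoffman})
Take $c=\chi$. By Lemma~\ref{lem:average}, the matrix $cQ-I$ has non-negative entries, has all row
and column sums equal to $c-1$, and maps $\mu=(\mu_1,\ldots,\mu_n)^T$ to $-\mu$. So the sum
$(r_1,\ldots,r_n)$ of its first $m$ rows satisfies
\[
0\le r_j\le c-1,\qquad \sum_jr_j=(c-1)m,\qquad \sum_jr_j\mu_j=-\sum_{i=1}^m\mu_i.
\]
Under the first two constraints, $\sum_jr_j\mu_j$ is least when the $m$ smallest eigenvalues get
full weight. Explicitly, for $t=\mu_{n-m+1}$ we have, term by term,
\begin{equation}\label{eq:termwise}
\sum_{j=1}^nr_j(\mu_j-t)\ \ge\ (c-1)\sum_{j>n-m}(\mu_j-t),
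\end{equation}
because $\mu_j-t\ge0$ for $j\le n-m$ and $\mu_j-t\le0$ for $j>n-m$. Adding $(c-1)mt$ to both sides
gives
\[
-\sum_{i=1}^m\mu_i\ \ge\ (c-1)\sum_{i=1}^m\mu_{n-i+1},
\]
which rearranges to the stated bound.
\end{proof}

\subsection{Extension to orthogonal representations}\label{sec:orth}

An orthogonal representation of $G$ in $\C^c$ consists of non-zero vectors $\psi_1,\ldots,\psi_n$
with $\psi_k^\dagger\psi_\ell=0$ whenever $k$ and $\ell$ are adjacent. The least possible $c$ is
$\xi$. If all entries of the vectors must have modulus one, the least possible $c$ is $\xi'$. Thus
$\xi\le\xi'$.

\begin{proof}(Theorem~\ref{thm:orth})
Sections~\ref{sec:proof} and~\ref{sec:squares} use the coloring only through the conclusion of
Lemma~\ref{lem:average}. It therefore suffices to construct $Q$ from an orthogonal representation
in $\C^c$. Scale the $\psi_k$ to unit length, write $v_i(k)$ for the $k$th entry of $v_i$, and put
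\[
Z_{ij}=\sum_{k=1}^n\overline{v_i(k)}\,v_j(k)\,\psi_k\psi_k^\dagger,
\qquad q_{ij}=\tr(Z_{ij}Z_{ij}^\dagger)\ge0.
\]
Since $Z_{ji}=Z_{ij}^\dagger$, the matrix $Q$ is symmetric. The $c$ diagonal entries of $Z_{ii}$
add up to $1$, so $q_{ii}\ge1/c$. For any matrix of the form $M=\sum_j\lambda_jv_jv_j^\dagger$,
multiplying out gives
\begin{equation}\label{eq:expand}
\sum_jq_{ij}\lambda_j=\sum_{k,\ell}|\psi_k^\dagger\psi_\ell|^2\;\overline{v_i(k)}\,M_{k\ell}\,v_i(\ell).
\end{equation}
For $M=I$ the right side is $1$, and for $M=B$ each of its terms is $0$. This proves
\eqref{eq:Q}.
\end{proof}

\begin{remark}\label{rem:theta}
The same computation determines the best choice of $W$ and $m$, a problem raised in \cite{WE13}.
For real $c>1$, a strict vector $c$-coloring consists of real unit vectors $u_1,\ldots,u_n$ with
$u_k^Tu_\ell=-1/(c-1)$ on every edge. The least such $c$ is the {\sc Lov\'asz} number
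$\vartheta(\overline G)$ of the complement \cite{KMS98}. Put
\[
p_{ij}=\Big\|\sum_k\overline{v_i(k)}\,v_j(k)\,u_k\Big\|^2=p_{ji}.
\]
These numbers satisfy \eqref{eq:expand} with $u_k^Tu_\ell$ in place of
$|\psi_k^\dagger\psi_\ell|^2$. Hence $\sum_jp_{ij}=1$ and $\sum_jp_{ij}\mu_j=-\mu_i/(c-1)$, so
$q_{ij}=(\delta_{ij}+(c-1)p_{ij})/c$ satisfies \eqref{eq:Q}. The bound in
Theorem~\ref{thm:genHoffman} is therefore at most $\vartheta(\overline G)$. {\sc Lov\'asz}
\cite[Theorem 6]{Lovasz79} showed that it equals $\vartheta(\overline G)$ for $m=1$ and a suitable
real $W$. Its maximum over $W$ and $m$ is thus exactly $\vartheta(\overline G)$.
\end{remark}


\section{The lower bound $\chi\ge1+S^+/S^-$}\label{sec:squares}

Since $Q$ is symmetric and $Q\mu=0$, the quadratic form of $Q$ does not change when a multiple of
$\mu$ is added to its argument. It only remains to choose the multiple.

\begin{proof}(Theorem~\ref{thm:squares})
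Take $c=\chi$ and $Q$ as in Lemma~\ref{lem:average}. Note that $c>1$, as $G$ has an edge. Let $x$
be the vector with entries $x_i=\max\{\mu_i,0\}$, and let $y=cx-(c-1)\mu$. Then $y_i=\mu_i$ if
$\mu_i>0$, and $y_i=-(c-1)\mu_i$ otherwise. We have
\[
cS^+\ \le\ c^2x^TQx\ =\ y^TQy\ \le\ \sum_{i,j}q_{ij}\frac{y_i^2+y_j^2}{2}\ =\ S^++(c-1)^2S^-.
\]
The first step keeps only the diagonal terms of $x^TQx$ and uses $q_{ii}\ge1/c$. The last uses that
the rows and columns of $Q$ sum to $1$. Subtracting $S^+$ and dividing by $c-1$ gives
$S^+\le(c-1)S^-$.
\end{proof}


\section{Comparison with earlier proofs}\label{sec:comparison}

\subsection{Partial sums}

The proof of Theorem~\ref{thm:genHoffman} in \cite{WE13,EW15} has three ingredients:
\begin{itemize}
\item diagonal unitary matrices $U_s$, built from roots of unity, with
$\sum_{s=1}^cU_sBU_s^\dagger=0$;
\item the theorem that the spectrum of a sum of two self-adjoint matrices is majorized by the sum
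of their ordered spectra; and
\item an induction extending that theorem to $c-1$ summands.
\end{itemize}
Our proof uses the color classes directly and involves the spectrum of only one matrix. The scalar
comparison \eqref{eq:termwise} is standard, and it is also the last step in the usual proof of
{\sc Fan}'s maximum principle. It is all that remains here of majorization theory. Dropping the
unitary matrices is also what gives $\xi$ instead of $\xi'$, since entries of modulus one are
needed in \cite{WE13} to make the $U_s$ unitary.

Another route starts from a theorem of {\sc Bapat} and {\sc Sunder} \cite{BS85}: if $K$ is positive
semidefinite with unit diagonal and $X$ is self-adjoint, then the spectrum of $X$ majorizes that of
$K*X$. It is reproved in \cite[Lemma 1]{WEA18} from two spectral decompositions, the Schur product
theorem and the Hardy--Littlewood--P\'olya theorem, and is applied there to the largest eigenvalue.
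Taking for $K$ the Gram matrix of a strict vector coloring yields Theorem~\ref{thm:genHoffman}, even
for $\vartheta(\overline G)$. We therefore regard that extension as implicit in the literature. The
numbers $p_{ij}$ of Remark~\ref{rem:theta} are an explicit form of the doubly stochastic matrix in
that proof.

\subsection{Sums of squares}

The proof of $\chi\ge S^+/S^-$ in \cite[Section 3]{WE13} is a separate argument, with a four-term
trace estimate, {\sc Birkhoff}'s theorem and a symmetrization. It treats the matrices
$(|v_i^\dagger U_sv_j|^2)_{i,j}$ one at a time. For a coloring, our $Q$ equals their average over
$s=1,\ldots,c$. Working with this average makes the relation $Q\mu=0$ available, and the shift from
$cx$ to $y$ then supplies the missing $1$.

{\sc Ando} and {\sc Lin} \cite{AL15} compare the blocks of the positive and negative parts of the
adjacency matrix. Our inequality $S^+\le c\,x^TQx$ corresponds to their estimate for the diagonal
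blocks of a positive semidefinite matrix. {\sc Coutinho}, {\sc Spier} and {\sc Zhang} \cite{CSZ24}
give a shorter proof using a semidefinite program and the Schur product theorem. Their result
holds for the vector chromatic number, which is stronger than what we prove here.


\section{Conclusions}

Both bounds are consequences of the three relations \eqref{eq:Q}. Once these are known, the graph
plays no further role, and each bound is a short inequality between real numbers. This covers all
self-adjoint weights, all $m$, and the orthogonal rank as well as the chromatic number. It would be
interesting to know which other spectral bounds on $\chi$ follow from \eqref{eq:Q} alone.


\end{document}
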